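# Pole-free sectors of Painlevé transcendents

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Novokshenov's conjecture on pole-free sectors for the Hastings–McLeod solutions of Painlevé II for every $\alpha\ge0$, and for the increasing and decreasing tritronquée solutions on maximal intervals of $\alpha$. We show that the conjecture is false without a restriction on $\alpha$. We also prove the Grava–Kapaev–Klein conjecture, at time zero, for the real pole-free solution of $P_I^2$. The main new tool is an $L^2$ inequality on three rays, which gives a vanishing lemma for complex $x$. It also yields a short proof of Dubrovin's conjecture with no numerical estimates.

## 1. Introduction and results

Consider Painlevé II with real $\alpha$:
$$u''=2u^3+xu-\alpha .$$
Its solutions are meromorphic, with simple poles of residue $\pm1$. They are labelled by Stokes multipliers satisfying $s_1-s_2+s_3+s_1s_2s_3=-2\sin\pi\alpha$. In the conventions of [IK, K2, DH] (see also [FIKN, Ch. 11]), the distinguished solutions are as follows.

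- **Ablowitz–Segur**, for $|\alpha|<\frac12$: here $s_2=0$, $s_1=-\sin\pi\alpha-ik$ and $s_3=-\sin\pi\alpha+ik$, with $k$ real and $|k|<\cos\pi\alpha$.
- **Hastings–McLeod** $u_\alpha$, for $\alpha>-\frac12$: the same data with $k=\cos\pi\alpha$. It tends to $0$ at $+\infty$ and is asymptotic to $\sqrt{-x/2}$ at $-\infty$.
- **Increasing tritronquée**: $s_1s_2=s_2s_3=-1$. Here $u\sim\pm i\sqrt{x/2}$ in $|\arg x|<2\pi/3$.
- **Decreasing tritronquée**: $s_1=s_3=0$. Here $xu\to\alpha$ in $|\arg(-x)|<2\pi/3$.

The other tritronquée solutions are rotations of these. Put $S=\{|\arg x|\le\pi/3\}$. Closed sectors always include $0$.

### Previous results

Dubrovin conjectured that the tritronquée solution of Painlevé I has no poles at all in the sector where it is asymptotically pole-free [DGK]. Novokshenov [N] extended the conjecture: a 2- or 3-truncated solution with no poles at infinity in a sector between consecutive critical rays has no poles in that whole sector.

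- Costin, Huang and Tanveer [CHT] proved Dubrovin's conjecture using explicit approximate solutions and error bounds.
- For $\alpha=0$, Bertola [B] found pole-free regions for the Ablowitz–Segur family and showed that $u_0$ has no poles in $S$. Huang, Xu and Zhang [HXZ] proved that $u_0$ has none in $S\cup(-S)$, by the method of [CHT].
- For $\alpha\ne0$, the absence of *real* poles was proved for $u_\alpha$ by Claeys, Kuijlaars and Vanlessen [CKV], for the Ablowitz–Segur solutions by Dai and Hu [DH], and for certain tritronquée solutions by Miller [Mi]. Schmidt and Buckingham [SB] describe the pole region of $u_\alpha$ for large parameter.

I know of no earlier proof of the conjecture for a Hastings–McLeod solution with $\alpha\neq0$, or for a non-classical tritronquée solution of Painlevé II. The increasing tritronquée case is recorded as open in [BMS].

### New results

**Theorem 1.**

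(a) For every $\alpha\ge0$, the Hastings–McLeod solution has no poles in $S\cup(-S)$.

(b) For $|\alpha|<\frac12$, the increasing tritronquée solutions have no poles in $|\arg x|\le2\pi/3$.

(c) For $|\alpha|<1$, the decreasing tritronquée solution has no poles in $|\arg(-x)|\le2\pi/3$.

(d) For $|\alpha|<\frac12$, the Ablowitz–Segur and Hastings–McLeod solutions have no poles in $S$.

**Theorem 2.** Statement (b) fails at $\alpha=\pm\frac12$, and (c) fails at $\alpha=\pm1$. For all $\alpha>-\frac12$ sufficiently close to $-\frac12$, the solution $u_\alpha$ has non-real poles in the interior of $-S$.

Thus Novokshenov's conjecture needs a restriction on $\alpha$, even for solutions that are real and smooth on $\mathbb R$.

The method also applies to the fourth-order equation $P_I^2$. We set its time parameter to zero:
$$u''''+10u'^2+20uu''+40(u^3+6x)=0 .$$
Let $U_0$ be the solution that is real and pole-free on $\mathbb R$ [CV]. It is the solution in Dubrovin's universality conjecture for gradient catastrophe. Grava, Kapaev and Klein found the sectors in which $U_0$ is asymptotically pole-free, and conjectured that they contain no poles [GKK, Conjecture 1.1].

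**Theorem 3.** $U_0$ has no poles in either of the sectors
$$|\arg x|\le\tfrac{3\pi}7+\tfrac37\arctan\tfrac1{\sqrt5},\qquad |\arg(-x)|\le\tfrac37\arctan\tfrac1{\sqrt5}.$$

These are exactly the conjectured sectors. The conjecture in [GKK] also concerns a second solution $V_0$, for which we obtain only part of the sector. We also do not determine the exact set of $\alpha\in(-\frac12,0)$ for which (a) holds.

## 2. A vanishing lemma on three rays

A *tripod* is a union of three rays from $0$ that cut the plane into three sectors, each of opening less than $\pi$. Rays are oriented outwards, and $F_+$ is the boundary value from the counterclockwise side. A function is *sectionally holomorphic* if it is holomorphic in each sector and continuous up to the boundary of that sector, except possibly at $0$.

**Lemma 4 (three-ray inequality).** Let $F\not\equiv0$ be sectionally holomorphic off a tripod $\Gamma$. Suppose that $F=O(1/w)$ at $\infty$, and $F=O(|w|^{-\gamma})$ at $0$ for some $\gamma<\frac12$. Then
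$$\int_\Gamma|F(-w)|^2\,|dw|<\int_\Gamma|F_+(w)-F_-(w)|^2\,|dw| .$$

*Proof.* Let the rays have angles $\theta_1<\theta_2<\theta_3$, extended by $\theta_{j+3}=\theta_j+2\pi$. For real $\xi$ and $\theta_j\le\theta\le\theta_{j+1}$, use the values of $F$ in this sector to define
$$M_j(\xi)=\int_0^{\infty e^{i\theta}}F(w)\,w^{-1/2+i\xi}\,dw .$$
By Cauchy's theorem, $M_j$ does not depend on $\theta$. Also $M_{j+3}=-e^{-2\pi\xi}M_j$, and
$$\int_0^\infty F(re^{i\theta})\,r^{-1/2+i\xi}\,dr=e^{-i\theta/2}e^{\xi\theta}M_j(\xi).$$
The tripod condition gives $\theta_j<\theta_{j+2}-\pi<\theta_{j+1}$. By Plancherel's theorem, the two sides of the inequality are $\frac1{2\pi}\int|X|^2d\xi$ and $\frac1{2\pi}\int|Y|^2d\xi$, where $X,Y\in\mathbb C^3$ have components
$$X_j=e^{\xi(\theta_{j+2}-\pi)}M_j,\qquad Y_j=e^{\xi\theta_j}(M_j-M_{j-1}).$$
Put $\tau_j=e^{\xi(\pi-\theta_{j+1}+\theta_j)}$. Since $X_0=-X_3$, we have $Y=NX$ with
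$$N=\begin{pmatrix}1/\tau_3&0&\tau_1\\-\tau_2&1/\tau_1&0\\0&-\tau_3&1/\tau_2\end{pmatrix}.$$
Write $T_j=\tau_j^2$ and $\Pi=T_1T_2T_3$. The elementary symmetric functions of the eigenvalues of $N^{\mathsf T}N$ are the sums of the squared minors of $N$:
$$e_1=\sum_j\Big(T_j+\frac1{T_j}\Big),\qquad e_2=3+\sum_{i<j}\Big(T_iT_j+\frac1{T_iT_j}\Big),\qquad e_3=\Pi+2+\frac1\Pi .$$
Hence
$$\det(N^{\mathsf T}N-I)=e_3-e_2+e_1-1=(T_1-1)(T_2-1)(T_3-1)(1-\Pi^{-1}).$$
This is positive on each of the connected sets $\{\text{all }\tau_j>1\}$ and $\{\text{all }0<\tau_j<1\}$. When the $\tau_j$ are equal and very large or very small, $N^{\mathsf T}N-I$ is positive definite. It is therefore positive definite throughout both sets.

For $\xi\ne0$, the tripod condition places $(\tau_j)$ in one of these sets. So $|Y|>|X|$ whenever $\xi\ne0$ and $X\ne0$. ∎

**Lemma 5.** Let $g$ be an odd polynomial of degree $n\ge3$ with positive leading coefficient. Let $\phi$ be sectionally holomorphic off three rays $\arg w=\beta_j\in\frac{2\pi}n\mathbb Z$, with
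$$\phi_+(w)-\phi_-(w)=c_j\,\phi(-w)\qquad(\arg w=\beta_j).\tag{1}$$
Suppose that $|c_j|\le1$, that $\phi e^{-g}=O(1/w)$ at $\infty$, and that $\phi=O(|w|^{-\gamma})$ at $0$ with $\gamma<\frac12$.

Suppose also that there is a tripod with angles $\theta_j$ such that $|\theta_j-\beta_j|\le\frac\pi{2n}$, and such that $\operatorname{Re}g\ge0$ on its $j$-th ray whenever $c_j\neq0$. Then $\phi\equiv0$.

*Proof.* Let $W_j$ be the closed sector between $\beta_j$ and $\theta_j$. There $\operatorname{Re}w^n\ge0$, with equality possible only on the tripod. No two rays of a tripod are opposite, so $W_j\cap(-W_k)=\{0\}$ for all $j,k$. We may therefore move each jump from $\beta_j$ to $\theta_j$ by replacing $\phi(w)$ in $W_j$ by $\phi(w)\pm c_j\phi(-w)$.

If $c_j\ne0$, then $e^{-2g}$ is bounded on both edges of $W_j$, and hence in $W_j$ by Phragmén–Lindelöf. So the modified function $F=\phi e^{-g}$ is still $O(1/w)$. On the tripod,
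$$|F_+-F_-|=|c_je^{-2g}|\,|F(-w)|\le|F(-w)|.$$
Lemma 4 gives $F\equiv0$, and hence $\phi\equiv0$. ∎

The next lemma produces such a function $\phi$ from a pole.

**Lemma 6.** Let $p(w;x)$ be sectionally holomorphic in $w$ and holomorphic for $0<|x-a|\le r$. Suppose that $p_{xx}=(Cw^2+V(x))p$, where $C$ is constant and $V$ has a double pole at $a$. Suppose also that $pe^{-g(w;x)}=1+O(1/w)$ uniformly on $|x-a|=r$, with $g$ a polynomial.

Then for some $\ell\ge1$ the limit $\phi(w)=\lim_{x\to a}(x-a)^\ell p(w;x)$ exists locally uniformly, is not identically zero, and satisfies $\phi e^{-g(w;a)}=O(1/w)$.

*Proof.* The point $a$ is a regular singularity whose exponents do not depend on $w$. So $p$ has at most a pole there, of order bounded independently of $w$. Let $\ell$ be the largest order that occurs.

For large $w$, the function $p$ does have a pole. Otherwise the equation would force $p(w;a)=0$, while the maximum principle gives $|pe^{-g}-1|<1$ at $a$. Thus $\ell\ge1$.

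Cauchy's formula gives the convergence. The maximum principle applied to $(x-a)^\ell(pe^{-g}-1)$ gives the estimate. ∎

We apply this to canonical solutions of Lax pairs. These are determined uniquely by coefficients meromorphic in $x$. Hence they are single-valued and holomorphic in $x$ away from the poles, with locally uniform asymptotics.

## 3. Painlevé I and $P_I^2$

We quote the following description from [K1] for $y''=6y^2+x$, and from [GKK, §§1, 2, 4] for $P_I^2$. All solutions are meromorphic, and by dominant balance their poles are double.

One suitably normalised row $(\psi_1,\psi_2)$ of the canonical solution satisfies $\psi_{xx}=(\lambda+V)\psi$, with $V=2y$ or $V=-2u$ respectively, and
$$\psi_{1,2}=\lambda^{-1/4}e^{\pm\Theta}\big(1+O(\lambda^{-1/2})\big).$$
For Painlevé I, $\Theta=\frac45\lambda^{5/2}+x\lambda^{1/2}$ and $n=5$. For $P_I^2$, $\Theta=\frac1{105}\lambda^{7/2}+x\lambda^{1/2}$ and $n=7$.

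On the negative axis the row has the same jump as its leading term. On $\arg\lambda=2\pi k/n$ it has a constant triangular Stokes jump, which changes $\psi_1$ for even $k$ and $\psi_2$ for odd $k$. For our solutions exactly three multipliers are nonzero, and they have modulus one:

| Solution | Nonzero multipliers | Angles $\beta_j$ below |
|---|---|---|
| Painlevé I tritronquée | $k=0,\pm1$ | $0,\ \pm4\pi/5$ |
| $U_0$ | $k=0,\pm3$ | $0,\ \pm4\pi/7$ |
| $V_0$ | $k=0,\pm1$ | $0,\ \pm6\pi/7$ |

Each piece of the row is entire in $\lambda$, and its asymptotics hold in a slightly larger sector. So the contour may be translated to any point $b$. Put $\lambda=b+w^2$ and
$$p=w^{1/2}\psi_1\quad(\operatorname{Re}w>0),\qquad p=(-w)^{1/2}\psi_2\quad(\operatorname{Re}w<0).$$
Then $p$ has no jump on the imaginary axis, is $O(|w|^{1/2})$ at $0$, and satisfies (1) with $|c_j|=1$ and the angles in the table. Moreover $pe^{-g}=1+O(1/w)$, where $g$ is the polynomial part of $\Theta(b+w^2)$. Lemmas 5 and 6 give the following.

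**Criterion.** *A point $x$ is not a pole if, for some $b$, we have $\operatorname{Re}g\ge0$ on a tripod with $|\theta_j-\beta_j|\le\frac{\pi}{2n}$.*

As in the asymptotic analysis of [K1, GKK], we choose $b$ so that $g$ has no linear term.

### A new proof of Dubrovin's conjecture

Let $|\arg(-x)|\le4\pi/5$. Write $x=-\frac32b^2$ with $|\arg b|\le2\pi/5$. Then $g=\frac45w^5+2bw^3$. Both terms have nonnegative real part on the rays $\arg w=0,\pm7\pi/10$. So $x$ is not a pole. ∎

### Proof of Theorem 3

With $x=-b^3/48$ we have
$$840\,g=8w^7+28bw^5+35b^2w^3 .$$
For $x=0$, take $\theta_j=\beta_j$. Now let $x\ne0$. Put
$$P(v)=8v^7+28v^5+35v^3,\qquad \eta=\tfrac12\arctan\tfrac1{\sqrt5}<\tfrac\pi{14}.$$
We need two facts:
$$iP(ir)>0\quad(r>0),\qquad\quad |\arg P(v)|\le\tfrac\pi2-\eta\quad\text{when }\arg v=\pm(\tfrac\pi2+\eta).\tag{2}$$
The first holds because $8r^4-28r^2+35>0$.

For the second, let $v=ire^{i\eta}$. The real parts of $e^{-i\eta}P(v)$ and $e^{i\eta}P(v)$ are
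$$r^3\big(8r^4\sin(m+2)\eta-28r^2\sin m\eta+35\sin(m-2)\eta\big)$$
with $m=4$ and $m=6$ respectively. As a quadratic in $r^2$, the bracket has discriminant $1120\sin^22\eta-336\sin^2m\eta$. Since $\sin^22\eta=\frac16$, the ratio $\sin^2m\eta/\sin^22\eta$ is $\frac{10}3$ for $m=4$ and $\frac{49}9$ for $m=6$. The discriminant is therefore zero for $m=4$ and negative for $m=6$. So both real parts are nonnegative, which with conjugation proves (2).

*The narrow sector.* Write $x=-c^6/48$ and $b=c^2$, where $\delta=\arg c$ satisfies $|7\delta|\le\eta$. Then $840g=c^7P(w/c)$. By (2), the tripod with angles $\delta$ and $\delta\pm(\frac\pi2+\eta)$ satisfies the criterion.

*The wide sector.* Write $x=c^6/48$ and $b=-c^2$. By reflection we may assume $0\le7\delta\le\frac\pi2+\eta$. Now $840g=-ic^7P(-iw/c)$. Choose the rays as follows.

1. On $\arg w=\frac\pi2+\delta$, we have $\arg g=7\delta-\frac\pi2$.
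2. On $\arg w=-\frac{9\pi}{14}$, the monomials of $g$ have arguments $-\frac\pi2+j(2\delta+\frac{2\pi}7)$ for $j=0,1,2$. These lie in $[-\frac\pi2,\frac\pi2]$ because $\delta<\frac{3\pi}{28}$.
3. If $7\delta\le\frac\pi2$, take $\arg w=\delta$. There $\arg g=7\delta$ by (2). Otherwise take $\arg w=\delta-\eta$. There (2) gives $|\arg g|\le(7\delta-\frac\pi2)+(\frac\pi2-\eta)\le\frac\pi2$.

These rays lie within $\frac\pi{14}$ of $\frac{4\pi}7$, $-\frac{4\pi}7$ and $0$ respectively, and they form a tripod. The criterion applies. ∎

For $V_0$, the rays $0,\pm\frac{11\pi}{14}$ work term by term when $|\arg b|\le\frac\pi{14}$. So $V_0$ has no poles in $|\arg(-x)|\le\frac{3\pi}{14}$.

## 4. The spectral problems at a pole of Painlevé II

The link between poles and anharmonic oscillators goes back to Its and Novokshenov [IN]; see Masoero [Ma] for Painlevé I. We derive the form we need.

The Lax pair is [IK, K2]
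$$\Psi_x=(-i\lambda\sigma_3-u\sigma_2)\Psi,\qquad \Psi_\lambda=\big(-i(4\lambda^2+x+2u^2)\sigma_3-(4\lambda u+\tfrac\alpha\lambda)\sigma_2-2u'\sigma_1\big)\Psi .$$
Its canonical solution satisfies
$$\Psi(-\lambda)=\sigma_2\Psi(\lambda)\sigma_2,\qquad \Psi=(I+O(1/\lambda))\,e^{-i(\frac43\lambda^3+x\lambda)\sigma_3}.$$
The first column jumps only on the rays $\arg\lambda=(2k-1)\pi/6$ with $k=1,3,5$. The jump is $s_k$ times the second column, where $s_5=-s_2$.

**Proposition 7.** Let $a$ be a pole of $u$ with residue $\varepsilon$. Put
$$\nu=\alpha+\tfrac\varepsilon2,\qquad t=-2^{-1/3}a,\qquad g(w)=\tfrac23w^3+tw .$$
There are $E\in\mathbb C$ and a function $\phi$, sectionally holomorphic off the rays $\beta_j=2\pi j/3$ and nonzero in each sector, such that
$$\phi''=\Big(4(w^4+tw^2-E)+\frac{\nu^2-\frac14}{w^2}\Big)\phi,\qquad \phi e^{-g}=O(1/w).\tag{3}$$
It satisfies (1) with $(c_1,c_0,c_{-1})=-i\varepsilon(s_1,-s_2,s_3)$.

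*Proof.* The symmetry $(u,\alpha,s_k)\mapsto(-u,-\alpha,-s_k)$ reverses $\varepsilon$ and preserves $\nu^2$ and the $c_j$. So assume $\varepsilon=-1$. Then $u=-(x-a)^{-1}+O(x-a)$.

Put $p=\Psi_{11}+i\Psi_{21}$, $q=\Psi_{11}-i\Psi_{21}$ and $\mu=-i\lambda$. The symmetry of $\Psi$ gives $\Psi_{12}+i\Psi_{22}=ip(-\lambda)$. Hence $p_+-p_-=is_kp(-\lambda)$ for $k=1,3,5$. The Lax pair becomes
$$p_x=up+\mu q,\quad q_x=\mu p-uq,\qquad p_\mu=Ap+B_+q,\quad q_\mu=B_-p-Aq,$$
where $A=\alpha/\mu-4\mu u$ and $B_\pm=x+2u^2-4\mu^2\pm2u'$.

Thus $p_{xx}=(\mu^2+u'+u^2)p$, which has exponents $-1$ and $2$ at $a$. Apply Lemma 6 in the variable $w=2^{1/3}i\lambda$. Here $\ell=1$, and the proof of that lemma shows that $\phi(w)\neq0$ for all large $w$. This gives the jumps and the estimate.

Eliminating $q$ gives
$$p_{\mu\mu}=-\frac{8\mu}{B_+}(p_\mu-Ap)+\Big((x-4\mu^2)^2+\frac{\alpha(\alpha-1)}{\mu^2}-4\mathcal H\Big)p,$$
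where $\mathcal H=u'^2-u^4-xu^2+(2\alpha+1)u$. Since $\mathcal H'=u'-u^2$ is bounded near $a$, the function $\mathcal H$ is holomorphic there. Both $1/B_+$ and $A/B_+$ tend to $0$ as $x\to a$. Multiplying by $x-a$, passing to the limit and rescaling gives (3). ∎

Let $\omega=e^{2\pi i/3}$. The function $\phi(\omega^kw)$ has the same properties, with
$$(t,E,c_j)\quad\text{replaced by}\quad(\omega^kt,\ \omega^{2k}E,\ c_{j+k}).\tag{4}$$

### The radial problem

Let $R$ be the analytic continuation of $\phi(-w)$ from $|\arg w|<\pi/3$. It decays rapidly in $|\arg w|<\pi/6$. By (1),
$$R(w)=\phi(-w)\mp c_{\mp1}\phi(w)\qquad(\tfrac\pi3<\pm\arg w<\tfrac{2\pi}3).\tag{5}$$
Crossing one more ray gives $R(w)=(1+c_1c_{-1})\phi(-w)-c_{-1}\phi(w)$ for $\frac{2\pi}3<\arg w<\pi$. Hence
$$c_1c_{-1}=-1\quad\Longrightarrow\quad R(e^{i\pi}w)=-c_{-1}R(w).\tag{6}$$

The exponents of (3) at $0$ are $\frac12\pm\nu$. So if $c_1c_{-1}=-1$ and $\nu\notin\mathbb Z$, then $R=w^{1/2+\nu'}f(w^2)$ with $f$ entire and $\nu'\in\{\nu,-\nu\}$. In the variable $\zeta=w^2$, equation (3) becomes
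$$-\zeta f''-(1+\nu')f'+(\zeta^2+t\zeta)f=Ef.\tag{7}$$

Whenever $R$ has this form with $\nu'>-1$, we can integrate by parts along a ray $\arg\zeta=\theta$ with $|\theta|<\pi/3$. Let $f_\theta(r)$ be the multiple of $f(re^{i\theta})$ with $\int_0^\infty|f_\theta|^2r^{\nu'}dr=1$. Then
$$E=\int_0^\infty\Big(e^{-i\theta}r|f_\theta'|^2+(e^{2i\theta}r^2+te^{i\theta}r)|f_\theta|^2\Big)r^{\nu'}dr.\tag{8}$$
In particular, $\theta=0$ gives
$$E=I+tJ\qquad\text{with }I,J>0.\tag{9}$$

### The quartic problem

The next lemma is a version of the Laplace transform between the two standard Lax pairs for Painlevé II [JKT].

**Lemma 8.** If $c_0=0$, then the equation
$$y''=Q(z)y,\qquad Q(z)=\tfrac14(z^2-t)^2-\nu z+E,\tag{10}$$
has a nonzero solution that decays in both sectors $|\arg(\pm z)|<\pi/6$.

*Proof.* Since $c_0=0$, the function $\tilde f(\zeta)=w^{-1/2-\nu}\phi(w)$ is holomorphic for $\operatorname{Re}\zeta>0$. It solves (7) with $\nu'=\nu$. On $\operatorname{Re}\zeta=1$, it and its derivatives are $O(e^{-c|\zeta|^{3/2}})$. Therefore
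$$G(z)=\int_{1+i\mathbb R}e^{z\zeta}\tilde f(\zeta)\,d\zeta$$
is entire, is nonzero by Fourier uniqueness, and is $O(e^z)$ on $\mathbb R$. Integration by parts gives
$$G''+(t-z^2)G'+((\nu-1)z-E)G=0.$$
So $y=e^{-z^3/6+tz/2}G$ solves (10), and it decays at $+\infty$.

If $y$ were dominant at $-\infty$, then $G$ would be asymptotic there to a nonzero multiple of $|z|^{\nu-1}$. This contradicts $G=O(e^z)$. So $y$ is subdominant in both sectors. ∎

## 5. Proof of Theorem 1(b), (c) and (d)

Let $a$ be a pole, and use the notation of Proposition 7.

**Part (b).** Here $0<|\nu|<1$ and $c_0c_1=c_0c_{-1}=-1$. By (4), (6) and (9),
$$\omega^{2k}E=I_k+\omega^ktJ_k,\qquad I_k,J_k>0,\quad k=\pm1 .$$
Eliminating $E$ gives
$$t=\frac{e^{i\pi/6}I_1+e^{-i\pi/6}I_{-1}}{e^{-i\pi/6}J_1+e^{i\pi/6}J_{-1}}.\tag{11}$$
So $t\ne0$ and $|\arg t|<\pi/3$. Every pole therefore lies in the interior of $-S$. ∎

**Part (c).** Here $|\nu|<\frac32$ and $c_1=c_{-1}=0$. We first show that
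$$\mathcal L_\nu=-\partial_z^2+\tfrac14z^4-\nu z$$
is strictly positive on $L^2(\mathbb R)$ for $|\nu|<\frac32$ (compare [BW]).

In terms of Kummer's function $U$, the solution of $\mathcal L_\nu y=0$ that decays at $+\infty$ is $y_\nu=e^{-z^3/6}U(\frac{1-\nu}3,\frac23,\frac{z^3}3)$. It has
$$y_\nu(0)=\frac{\Gamma(\frac13)}{\Gamma(\frac{2-\nu}3)},\qquad y_\nu'(0)=\frac{3^{-1/3}\Gamma(-\frac13)}{\Gamma(\frac{1-\nu}3)} .$$
The solution that decays at $-\infty$ is $y_{-\nu}(-z)$. By the reflection formula, their Wronskian is a nonzero constant times $\cos(\pi\nu/3)$. So $0$ is not an eigenvalue for $|\nu|<\frac32$. The lowest eigenvalue is continuous in $\nu$ and positive at $\nu=0$, which proves positivity.

Now put $K=-E-t^2/4$. Apply Lemma 8 after the rotations (4) with $k=\pm1$. Multiply (10) by $\bar y$ and integrate over $\mathbb R$. Positivity of $\mathcal L_\nu$ gives
$$\omega^{2k}K=I_k-\omega^ktJ_k,\qquad I_k,J_k>0.$$
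So (11) holds with $-t$ in place of $t$, and every pole lies in the interior of $S$. ∎

**Part (d).** We prove the more general statement
$$c_0=0,\quad|c_{\pm1}|\le1,\quad|\nu|<1\qquad\Longrightarrow\qquad a\notin S.\tag{12}$$
By (3), $\phi=O(|w|^{1/2-|\nu|}\log\frac1{|w|})$ at $0$, which is allowed in Lemma 5. If $a\in S$, then $-t\in S$, so $\operatorname{Re}g\ge0$ on the rays $\arg w=\pm5\pi/6$. Together with the positive axis, these form a tripod. Lemma 5 gives $\phi\equiv0$, a contradiction. ∎

## 6. Proof of Theorem 1(a)

Let $\alpha\ge0$, and suppose that $u_\alpha$ has a pole $a\in S\cup(-S)$. Then $t\in S\cup(-S)$ and
$$\nu\ge-\tfrac12,\qquad c_0=0,\qquad c_{\pm1}=-ie^{\mp i\pi\nu}.$$
Let $D$ be the analytic continuation of $\phi$ from $|\arg w|<2\pi/3$. By (1),
$$D(w)=\phi(w)\mp c_{\pm1}\phi(-w)\qquad(\tfrac{2\pi}3<\pm\arg w<\pi).\tag{13}$$
Together with (6), this gives
$$R(e^{i\pi}w)=ie^{i\pi\nu}R(w),\qquad D(e^{i\pi}w)=R(w)+ie^{-i\pi\nu}D(w).\tag{14}$$

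It follows that $R=w^{1/2+\nu}f(w^2)$ with $f$ entire and nonzero. For $\nu\notin\mathbb Z$, the eigenvalue in (14) identifies the exponent. For an integer $\nu\ge0$, (14) is a nontrivial Jordan block, whose only eigenvector is the Frobenius solution with the larger exponent.

### 6.1. The case $\nu>0$

**Step 1: a parameter.** We claim that $t=\rho^2-\nu/\rho$ for some $\rho$ in
$$\Lambda=\{\rho\ne0:\ |\arg\rho|\le\pi/3,\ \operatorname{Re}\rho^3\ge-\nu/2\}.$$
The map $\rho\mapsto\rho^2-\nu/\rho$ is proper on $\Lambda$ and open on its interior. It sends the positive axis onto $\mathbb R$.

The upper boundary of $\Lambda$ has two parts. On $\arg\rho=\pi/3$, the image has argument $2\pi/3$. On $\rho^3=\frac\nu2(-1+ir)$ with $r\ge0$, the image has argument
$$\tfrac{2\pi}3-\arctan\tfrac r3+\tfrac13\arctan r,$$
which decreases from $2\pi/3$ to $\pi/3$. The lower boundary is symmetric.

So the image of the boundary misses the interiors of $\pm S$. The image of $\Lambda$ is therefore nonempty, open and closed in each of these interiors. Being closed, it contains $S\cup(-S)$.

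**Step 2: a tripod.** Let $\delta=\arg\rho$. In the $v$-plane, let $\Gamma_0$ be the positive axis, and let $\Gamma_\pm$ be the rays with angles $\theta_\pm=\pm\frac{2\pi}3-\frac\delta2$. These form a tripod. Both $|\theta_\pm|$ and $|\theta_\pm+\delta|$ lie in $[\frac\pi2,\frac{5\pi}6]$. Hence
$$\operatorname{Re}v\le0,\qquad\operatorname{Re}v^3\ge0,\qquad\operatorname{Re}(\rho v)^3\ge0\qquad\text{on }\Gamma_\pm.\tag{15}$$
Put
$$T(v)=\tfrac23\rho^3v^3-\nu v,\qquad m(v)=\Big(\frac{1-v}{1+v}\Big)^\nu e^{-2T(v)} .$$
We claim that $|m|\le1$ on $(0,1)\cup\Gamma_+\cup\Gamma_-$. With $L(v)=\log\frac{1+v}{1-v}-2v$, we have
$$-\log|m|=\tfrac43\operatorname{Re}(\rho v)^3+\nu\operatorname{Re}L(v).$$
On $(0,1)$ this is nonnegative, because $L(v)\ge\frac23v^3$ and $\operatorname{Re}\rho^3\ge-\nu/2$. On $\Gamma_\pm$ it is nonnegative by (15), because $L(0)=0$ and
$$\frac d{dr}\operatorname{Re}L(re^{i\theta})=\frac{2r^2(\cos3\theta-r^2\cos\theta)}{|1-r^2e^{2i\theta}|^2}\ge0\qquad(\theta=\theta_\pm).$$

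**Step 3: a function with small jumps.** Put $h(w)=w^{\nu-1/2}D(w)$. Since $\nu>0$, it has a finite limit as $w\to0$ with bounded argument. By (14),
$$h(e^{i\pi}w)-h(w)=-ie^{i\pi\nu}w^{2\nu}f(w^2).$$
On the plane slit along $(-\infty,-1]$ and $[1,\infty)$, define the even holomorphic functions
$$H_\pm(v)=h\big(e^{\pm i\pi/2}\rho\sqrt{1-v^2}\big),\qquad H_0(v)=\rho^{2\nu}(1-v^2)^\nu f\big(\rho^2(v^2-1)\big).$$
They satisfy
$$H_+-H_-=-iH_0.\tag{16}$$

Let $\Sigma_\pm$ be the sector between $\Gamma_0$ and $\Gamma_\pm$, and let $\Sigma_0$ be the remaining sector. Using principal branches, define
$$F(v)=(1+v)^{-\nu}e^{-T(v)}\times\begin{cases}v^{1/2}H_\pm(v),&v\in\Sigma_\pm,\\(-v)^{1/2}H_0(v),&v\in\Sigma_0.\end{cases}$$
In $\Sigma_0$ the powers of $1+v$ cancel, so $F$ is holomorphic across $(-\infty,-1]$. On $(1,\infty)$, both $H_+$ from above and $H_-$ from below equal $h(\rho\sqrt{v^2-1})$, so $F$ has no jump there. Also, $F$ is continuous at $1$, is $O(|v|^{1/2})$ at $0$, and is not identically zero.

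On $\Gamma_\pm$ we have $(-v)^{1/2}=\mp iv^{1/2}$ and $-v\in\Sigma_\mp$. By (16), $\mp iH_0-H_\pm=-H_\mp$. Using this on $\Gamma_\pm$ and (16) on $(0,1)$, we get
$$|F_+(v)-F_-(v)|=|m(v)|\,|F(-v)|\qquad\text{on }(0,1)\cup\Gamma_+\cup\Gamma_-.$$
By Step 2, $|F_+-F_-|\le|F(-v)|$ on the whole tripod.

**Step 4: decay.** The relation $t=\rho^2-\nu/\rho$ gives
$$g\big(\rho v\sqrt{1-v^{-2}}\big)=T(v)+O(1/v).$$
For large $v\in\Sigma_\pm$, we have $F=O(D(w)e^{-T})$ with $w=\rho v\sqrt{1-v^{-2}}$. For large $v\in\Sigma_0$, we have $F=O(R(w)e^{-T})$ with $w=-\rho v\sqrt{1-v^{-2}}$.

By (3), (5) and (13), it follows that $F=O(1/v)$, apart from a possible extra term $O(e^{-2T}/v)$. This term occurs only between $\Gamma_\pm$ and a curve asymptotic to $\arg(\rho v)=\pm2\pi/3$.

On $\Gamma_\pm$ we have $\operatorname{Re}T\ge0$ by (15). Near the direction $\arg(\rho v)=\pm2\pi/3$ we have $\operatorname{Re}T\to+\infty$. The angle between the two is $|\delta|/2\le\pi/6$, so $e^{-2T}$ is bounded in between by Phragmén–Lindelöf.

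Thus $F=O(1/v)$ in all directions, and Step 3 contradicts Lemma 4.

### 6.2. The case $-\frac12\le\nu\le0$

By (12), $a\notin S$. So $t=\kappa^2e^{i\chi}$ with $\kappa>0$ and $|\chi|\le\pi/3$. We show that the radial and quartic problems are incompatible.

By (9),
$$\operatorname{Re}(e^{-i\chi}E)>0.\tag{17}$$
By (8) with $\theta=-\chi/2$, and since $\cos\frac{3\chi}2\ge0$,
$$\operatorname{Re}(e^{-i\chi/2}E)\ge\int_0^\infty\big(|f_\theta'|^2+\kappa^2|f_\theta|^2\big)r^{1+\nu}dr\ge-\kappa\int_0^\infty\big(|f_\theta|^2\big)'r^{1+\nu}dr=(1+\nu)\kappa.\tag{18}$$

Let $y$ be given by Lemma 8. Let $C$ run horizontally from $-\infty$ to $-\sqrt t$, then straight to $\sqrt t$, then horizontally to $+\infty$. Integrating $d(y'\bar y)$ along $C$ gives Hille's Green transform [H]:
$$\int_C\big(|y'|^2\,d\bar z+Q|y|^2\,dz\big)=0.\tag{19}$$
Multiply by $e^{-i\chi}$ and take real parts.

On the middle segment, $z=re^{i\chi/2}$ with $|r|\le\kappa$. The integrand is
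$$\cos\tfrac{3\chi}2\,\Big(|y'|^2+\tfrac14(r^2-\kappa^2)^2|y|^2\Big)+\big(\operatorname{Re}(e^{-i\chi/2}E)-\nu r\big)|y|^2 .$$
This is nonnegative by (18), because $1+\nu\ge|\nu|$.

On the half-lines, $z=\pm(\sqrt t+r)$ with $r\ge0$. Put $W=\kappa r+r^2/2$. Using (17) and $|\nu|\le\frac12\le\cos\chi$, we get
$$\begin{aligned}\operatorname{Re}(e^{-i\chi}Q)&=\tfrac{r^2}4\operatorname{Re}\big(2\kappa+re^{-i\chi/2}\big)^2\mp\nu\big(\kappa\cos\tfrac\chi2+r\cos\chi\big)+\operatorname{Re}(e^{-i\chi}E)\\&>(W^2-W')\cos\chi .\end{aligned}$$
Since $W(0)=0$, each half-line contributes strictly more than
$$\cos\chi\int_0^\infty\big(|y_r|^2+(W^2-W')|y|^2\big)\,dr=\cos\chi\int_0^\infty|y_r+Wy|^2\,dr\ge0 .$$
This contradicts (19) and completes the proof of Theorem 1. ∎

## 7. Proof of Theorem 2

For $\alpha=\pm1$, the decreasing tritronquée solution is $\pm1/x$, which has a pole at the vertex. For $\alpha=\pm\frac12$, one increasing tritronquée solution is $\pm\frac d{dx}\log\operatorname{Ai}(2^{-1/3}e^{i\pi/3}x)$, which has poles on $\arg x=2\pi/3$.

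By [CKV], $u_\alpha$ is real and has no real poles for $\alpha>-\frac12$. Suppose that $\alpha_n\downarrow-\frac12$ and that no $u_n=u_{\alpha_n}$ has a pole in the interior of $-S$. We derive a contradiction.

**Step 1.** *There is $x_*\le-8$ such that $u_n(x)>\frac12\sqrt{-x/2}$ for all $n$ and all $x\le x_*$.*

Suppose not. Since each $u_n\sim\sqrt{-x/2}$ at $-\infty$, along a subsequence there are points $x_n\to-\infty$ with $u_n(x_n)=k_n/2$, where $k_n=\sqrt{-x_n/2}$. Put
$$m_n=\max\big(k_n,|u_n'(x_n)|^{1/2}\big),\qquad Y_n(X)=m_n^{-1}u_n(x_n+X/m_n).$$
Along a further subsequence, the equations and initial data converge to
$$Y''=2Y^3-2k^2Y,\qquad Y(0)=k/2,\qquad\max(k,|Y'(0)|)=1.$$
The solution $Y$ is nonconstant, and $Y'^2$ is a quartic polynomial in $Y$. So $Y$ is an elliptic function or a degeneration of one, and it has a pole.

By continuous dependence, $Y_n\to Y$ uniformly on a small circle around that pole. But the $Y_n$ are holomorphic on discs about $0$ whose radii tend to infinity. This contradicts the maximum principle.

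**Step 2.** The function $Z_n=u_n'-u_n^2-x/2$ satisfies
$$Z_n'=-2u_nZ_n-(\alpha_n+\tfrac12).$$
It grows at most polynomially at $-\infty$, because $u_n$ and $u_n''$ do. Hence
$$Z_n(x)=-(\alpha_n+\tfrac12)\int_{-\infty}^x\exp\Big(-2\int_r^xu_n\Big)dr.$$
By Step 1, $u_n\ge1$ on $(-\infty,x_*]$, so $Z_n\to0$ uniformly there.

The values $u_n(x_*-1)$ are bounded. Otherwise the equation $u_n'=u_n^2+x/2+Z_n$ would force a real pole before $x_*$. So a subsequence converges, locally uniformly away from the poles of the limit, to a real solution of $u'=u^2+x/2$.

This limit is $-\psi'/\psi$ for a real solution of $\psi''=-x\psi/2$. Since $\psi$ oscillates for $x>0$, the limit has a real pole of residue $-1$. For large $n$, the residues of $u_n$ in a small disc centred there sum to $-1$. Non-real poles occur in conjugate pairs with equal residues $\pm1$, so they contribute an even number. Therefore $u_n$ has a real pole, contradicting [CKV]. ∎
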